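\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{1-stable fluctuations in branching Brownian motion\\ whenever the derivative martingale has a non-trivial limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
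\maketitle

\begin{abstract}
\noindent Let $(Z_t)_{t\ge0}$ be the derivative martingale of a branching Brownian motion with offspring number $L$. Its limit $Z_\infty$ is non-trivial exactly when $\E[L\log_+^2L]<\infty$. Assuming $\E[L\log_+^3L]<\infty$, Maillard and Pain proved that
\[
\sqrt t\Big(Z_\infty-Z_t+\frac{\log t}{\sqrt{2\pi t}}Z_\infty\Big)
\]
has a conditionally 1-stable limit, and they conjectured that their assumption is optimal.

We show that the 1-stable fluctuations occur in the whole range $\E[L\log_+^2L]<\infty$, with an explicit centering given by a Feynman--Kac formula for the three-dimensional Bessel process. The logarithmic centering is valid if and only if $\E[L\log_+^3L]<\infty$, which proves the conjecture. When this moment is infinite, we find the exact rate of convergence of $Z_t$.

The limit theorem holds jointly for general measurable functionals of the front, which were previously treated under smoothness assumptions and for $\E[L^2]<\infty$. For the critical additive martingale the threshold is different: its Cauchy limit holds without correction if and only if $\E[L\1_{L>x}]=o((\log x)^{-3})$.
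\end{abstract}

\section{Introduction}

In branching Brownian motion (BBM), particles follow independent Brownian motions on the real line, and each of them is replaced at a constant rate by a random number of children. The works of McKean \cite{McK}, Bramson \cite{Br} and Lalley and Sellke \cite{LS} show that the front of this system is a travelling wave of the F-KPP equation with a random shift, the logarithm of the limit of the derivative martingale. Following predictions of Mueller and Munier \cite{MM}, Maillard and Pain \cite{MP1,MP2} proved that this martingale, and other functionals of the front, have 1-stable fluctuations of order $1/\sqrt t$. Their results require more of the offspring distribution than is needed for the limit to be non-trivial. Here we remove this gap, and we determine exactly when their centering is the right one.

\subsection{Definitions and assumptions}

Let $L$ be distributed as the number of children of a particle, and write $\log_+x=\log(x\vee1)$. Throughout the paper, we assume only that
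\begin{equation}\label{hyp}
\E[L]>1\quad\text{and}\quad\E[L\log_+^2L]<\infty .
\end{equation}
We use the normalization of \cite{MP1}: particles have variance $1$ and drift $1$, and they branch at rate $\lambda=1/(2\E[L-1])$. We write $\cN(t)$ for the population at time $t$, $X_u(t)$ for the positions and $(\sF_t)$ for the natural filtration. The letters $B$ and $R$ denote a standard Brownian motion and a three-dimensional Bessel process. All processes start from $x$ under $\P_x$, and $\P=\P_0$. The many-to-one formula states that, for measurable $f\ge0$,
\begin{equation}\label{many}
\E_x\Big[\sum_{u\in\cN(t)}\e^{-X_u(t)}f(X_u(s),s\le t)\Big]=\e^{-x}\,\E_x[f(B_s,s\le t)].
\end{equation}
The critical additive martingale and the derivative martingale are
\[
W_t=\sum_{u\in\cN(t)}\e^{-X_u(t)},\qquad Z_t=\sum_{u\in\cN(t)}X_u(t)\e^{-X_u(t)} .
\]
We rely on two known results. First, $Z_t$ converges a.s.\ to a limit $Z_\infty$, which under \eqref{hyp} is positive on the event of survival, whereas $Z_\infty=0$ a.s.\ if $\E[L\log_+^2L]=\infty$ \cite{YR,Ch}. Second, under \eqref{hyp},
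\begin{equation}\label{SH}
\sqrt t\,W_t\xrightarrow[t\to\infty]{}\sqrt{2/\pi}\,Z_\infty\quad\text{in probability};
\end{equation}
see \cite{AS}, and \cite[Section 1.1]{MP1} for BBM. In particular, $W_t\to0$ and $\min_uX_u(t)\to\infty$ a.s. By the branching property,
\begin{equation}\label{decomp}
Z_\infty=\sum_{u\in\cN(t)}\e^{-X_u(t)}Z_\infty^{(u)},
\end{equation}
where, given $\sF_t$, the $Z^{(u)}_\infty$ are independent copies of $Z_\infty$.

We call a measurable function $F\colon\R\to\R$ \emph{admissible} if, for some $\alpha<2$ and $C>0$,
\begin{equation}\label{adm}
|F(x)|\le Cx^{-\alpha}\e^{Cx},\qquad x>0 .
\end{equation}
The associated functional of the front is
\[
Z_t(F)=\sum_{u\in\cN(t)}X_u(t)\e^{-X_u(t)}F\big(X_u(t)/\sqrt t\big).
\]
The choices $F=1$ and $F(x)=1/x$ give $Z_t$ and $\sqrt tW_t$. As in \cite{MP2}, we set $\rho(F)=\E[F(R_1)]$ and
\[
\varphi_{a,F}(r)=\E[F(R_{1-r/a})]\1_{r<a}-\rho(F),\qquad a,r>0 .
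\]

Our centering depends on the law of $L$ through the potential
\begin{equation}\label{defV}
V_L(y)=\lambda\,\E\big[L\min(1,Lq(y))\big],\qquad\text{where } q(y)=(1+y)\e^{-y},\quad y\ge0 .
\end{equation}
With $A_s=\int_0^sV_L(R_\sigma)\dd\sigma$ and $b=b_t=\frac12\log t$, we define
\begin{equation}\label{defc}
c_t(a,F)=\frac1{\E[\e^{-A_\infty}]}\,\E\Big[\e^{-A_{at}}\Big(1+\frac b{R_{at}}\Big)F\Big(\frac{R_{at}+b}{\sqrt{at}}\Big)\Big],\qquad c_t(a)=c_t(a,1).
\end{equation}
We will see that $A_\infty<\infty$ a.s.\ under \eqref{hyp}. Finally, for $\mu\in\R$, let
\[
\psi(\xi)=\sqrt{\frac2\pi}\Big(\frac\pi2|\xi|+i\xi\log|\xi|-i\mu\xi\Big),\qquad\xi\in\R,
\]
and let $(S_x)_{x\ge0}$ be the spectrally positive 1-stable L\'evy process with $\E[\e^{i\xi S_x}]=\e^{-x\psi(\xi)}$, independent of $Z_\infty$. In what follows, $\mu$ is the constant given by Lemma~\ref{lem:char}.

\subsection{Results}

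The first result extends the main theorem of \cite{MP1} to every offspring law for which $Z_\infty$ is non-trivial. Weak convergence in probability of conditional laws is equivalent to the pointwise convergence in probability of their characteristic functions \cite[Proposition A.1]{MP1}.

\begin{thm}\label{thm:Z}
Under \eqref{hyp}, the finite-dimensional distributions of
\[
\Big(\sqrt t\,\big(c_t(a)Z_\infty-Z_{at}\big)\Big)_{a\ge1}
\]
given $\sF_t$ converge weakly in probability, as $t\to\infty$, to those of $(S_{Z_\infty/\sqrt a})_{a\ge1}$ given $Z_\infty$.
\end{thm}

The same assumption suffices for all admissible functionals.

\begin{thm}\label{thm:F}
Assume \eqref{hyp}. Let $F_1,\dots,F_d$ be admissible, $a_1,\dots,a_d>0$ and $\xi_1,\dots,\xi_d\in\R$. If $t_0=t_0(t)\to\infty$ and $t_0/t\to0$, then, in probability,
\begin{multline*}
\E\Big[\exp\Big(i\sum_{j=1}^d\xi_j\sqrt t\,\big(Z_{a_jt}(F_j)-c_t(a_j,F_j)Z_\infty\big)\Big)\,\Big|\,\sF_{t_0}\Big]\\
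\xrightarrow[t\to\infty]{}\exp\Big(-Z_\infty\int_0^\infty\psi\Big(\sum_{j=1}^d\xi_j\varphi_{a_j,F_j}(r)\Big)\frac{\dd r}{2r^{3/2}}\Big).
\end{multline*}
\end{thm}

Up to the value of $\mu$, the limit is the family of stable integrals found in \cite{MP2} for $\E[L^2]<\infty$ and twice differentiable $F_j$. The next result says when $c_t$ can be replaced by the logarithmic centering of \cite{MP1,MP2}. Set
\begin{equation}\label{defomega}
\omega(t)=2\lambda\int_0^\infty z\,\P(|B_t|\le z)\,\E[L\1_{L>\e^z}]\dd z .
\end{equation}

\begin{thm}\label{thm:opt}
Assume \eqref{hyp}.
\begin{enumerate}
\item[(i)] If $\E[L\log_+^3L]<\infty$, then Theorems~\ref{thm:Z} and~\ref{thm:F} remain true, with another constant $\mu=\mu_Z$, when $c_t(a,F)$ is replaced by
\begin{equation}\label{logcent}
\rho(F)-\frac{\log t}{2\sqrt{2\pi t}}\int_0^\infty\varphi_{a,F}(r)\frac{\dd r}{r^{3/2}} .
\end{equation}
For $F=1$, this quantity equals $1+\frac{\log t}{\sqrt{2\pi at}}$.
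\item[(ii)] If $\E[L\log_+^3L]=\infty$, then $\sqrt t\,\omega(t)\to\infty$ and
\[
\frac1{\omega(t)}\Big(Z_\infty-Z_t+\frac{\log t}{\sqrt{2\pi t}}Z_\infty\Big)\xrightarrow[t\to\infty]{}-Z_\infty\quad\text{in probability.}
\]
\end{enumerate}
Hence $\sqrt t\,(Z_\infty-Z_t+\frac{\log t}{\sqrt{2\pi t}}Z_\infty)$ is tight as $t\to\infty$ if and only if $\E[L\log_+^3L]<\infty$.
\end{thm}

The case $F=1$ of (i) is the theorem of \cite{MP1}.\footnote{Here $\mu_Z=\lim_{x\to\infty}(\E[Z_\infty\1_{Z_\infty\le x}]-\log x)+1-\gamma_{\mathrm E}$, with $\gamma_{\mathrm E}$ Euler's constant. The term $+1$ is missing in \cite{MP1}, as noted in \cite{BIM,MP2}.} Part (ii) proves the optimality conjectured there. Together, the two parts also prove the conjecture in \cite[Section 1.1]{MP2} that $\E[L\log_+^3L]<\infty$ is the exact condition for the main theorem of that paper.

\begin{rem}
Suppose that $\E[L\1_{L>\e^z}]\sim cz^{-p}$ as $z\to\infty$. If $p=3$, the logarithmic correction is multiplied by $1+2\lambda c$ at first order. If $2<p<3$, then $Z_t-Z_\infty$ is of order $t^{1-p/2}$, so every exponent in $(0,1/2)$ occurs as a rate of convergence. In all these cases, Theorem~\ref{thm:Z} shows that the fluctuations around a deterministic multiple of $Z_\infty$ are still of order $1/\sqrt t$.
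\end{rem}

For $F(x)=1/x$, $d=1$ and $a_1=1$, the limit in Theorem~\ref{thm:F} is the law of $Z_\infty\mathcal C$, where $\mathcal C$ is an independent Cauchy variable, not necessarily centered, whose law does not depend on $L$. When $\E[L^2]<\infty$, no correction term is needed in this case \cite{MP2}. The exact condition is strictly weaker than $\E[L\log_+^3L]<\infty$.

\begin{thm}\label{thm:W}
Assume \eqref{hyp}. Then $\sqrt t\,\big(\sqrt tW_t-\sqrt{2/\pi}\,Z_\infty\big)$ converges in law to $Z_\infty\mathcal C$ if and only if
\begin{equation}\label{weak3}
\E[L\1_{L>x}]=o\big((\log x)^{-3}\big)\quad\text{as }x\to\infty .
\end{equation}
\end{thm}

\subsection{Comments and heuristics}

The following picture motivates \eqref{defV} and is not used in the proofs. We know from \cite{MP1} that, at times of order $t$, the fluctuations are created near the level $b=\frac12\log t$. A particle at $b+y$ with $L$ children contributes about $Lq(y)$ to $\sqrt tZ_\infty$. For large $y$, families with $Lq(y)\gg1$ are too rare to be observed, but they carry a part of $\E[L]$. The observed population therefore behaves as if particles were killed at rate $V_L(y)$. Now $\int yV_L(y)\dd y$ is finite under \eqref{hyp}, and this keeps the source of the randomness within distance $O(1)$ of $b$. The deterministic bias caused by the killing is governed by $\int y^2V_L(y)\dd y$, which is finite only if $\E[L\log_+^3L]<\infty$.

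The bias can be almost as large as $Z_\infty$ itself, and we need it with precision $o(1/\sqrt t)$. For this reason we keep the potential inside the semigroup instead of treating it as an error. We compare characteristic functions over time steps of length one, using the F-KPP equation with complex values, and we sum the errors. This replaces both the truncated moments of \cite{MP1} and the multiscale iteration of \cite{MP2}.

\paragraph{Further outlook.}
As in \cite{MP1,MP2}, our convergences are finite-dimensional. We do not treat branching random walks, nor the renormalization of $Z_t$ when $\E[L\log_+^2L]=\infty$.

\subsection{Related literature}

For branching random walks, Buraczewski, Iksanov and Mallein \cite{BIM} characterized the validity of the expansion $\E[Z_\infty\1_{Z_\infty\le x}]=\log x+\mathrm{const}+o(1)$ by conditions of type $L\log^3L$. They deduced one-dimensional fluctuations under these conditions, and Hou, Ren and Song \cite{HRS} obtained the finite-dimensional version under stronger ones. The necessity statement of \cite{BIM} concerns this expansion, which is an input of \cite{MP1}, rather than the fluctuations. Chen and Pain \cite{CP} recently applied \cite{MP2} to near-critical additive martingales, for $\E[L^2]<\infty$.

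The level $\frac12\log t$, the functions $\varphi_{a,F}$ and the first step of Section~\ref{sec:noise} are taken from \cite{MP1,MP2}. The tail $\P(Z_\infty>x)\sim1/x$ under \eqref{hyp} is due to Maillard \cite{Ma}. Truncated means are a classical tool for rates of convergence in Galton--Watson processes, see Asmussen \cite{As}. Feynman--Kac formulae along the Bessel process were used by Harris \cite{Ha} for the critical travelling wave. Slowly decaying potentials also arise in the work of Bouin and Henderson \cite{BH} on F-KPP equations with a log-singular nonlinearity.

\subsection{Organization of the paper}

Section~\ref{sec:strategy} reduces Theorems~\ref{thm:Z} and~\ref{thm:F} to two propositions. These are proved in Sections~\ref{sec:noise} and~\ref{sec:lin}, after the preliminary results of Section~\ref{sec:prelim}. Theorems~\ref{thm:opt} and~\ref{thm:W} are proved in Section~\ref{sec:cent}. Appendix~\ref{app:bessel} contains estimates on the Bessel process, and Appendix~\ref{app:char} an expansion of the characteristic function of $Z_\infty$.

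The constants $C,c>0$ may vary and may depend on the law of $L$, on $F$ and on $a$, but never on $t$, which is always large. Other dependencies are shown by subscripts. We write $y_+=y\vee0$. Increasing $\alpha$ and $C$ if needed, we assume that $\alpha\in[1,2)$ in \eqref{adm}.

\section{Strategy of the proof of Theorems \ref{thm:Z} and \ref{thm:F}}\label{sec:strategy}

We treat two potentials at once. From now on, $V$ denotes either $V_L$ or, only if $\E[L\log_+^3L]<\infty$, the zero function, and $A_s$ and $c_t(a,F)$ are defined with $V$ in place of $V_L$. The second choice will give Theorem~\ref{thm:opt}(i). In both cases, $V$ is bounded, continuous and non-increasing, and $\int_0^\infty yV(y)\dd y<\infty$ by Lemma~\ref{lem:N}.

For $x\ge0$, set $k(x)=\E_x[\e^{-A_\infty}]$ and $h(x)=xk(x)$. The Green function of $R$ is $2z(1\wedge\frac zx)$, so $\E_x[A_\infty]$ is bounded and tends to $0$ as $x\to\infty$. From $1-\e^{-A_\infty}=\int_0^\infty V(R_s)\e^{-(A_\infty-A_s)}\dd s$, we get
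\begin{equation}\label{eqk}
1-k(x)=\int_0^\infty2z\Big(1\wedge\frac zx\Big)V(z)k(z)\dd z .
\end{equation}
Thus $k$ is non-decreasing, $k(0)>0$, $k(\infty)=1$, and $h$ is of class $C^2$ with
\begin{equation}\label{eqh}
h''=2Vh,\qquad1-h'(x)=2\int_x^\infty V(z)h(z)\dd z,\qquad k(0)x\le h(x)\le x .
\end{equation}
The semigroup of Brownian motion killed at $0$, and at rate $V$ on $(0,\infty)$, is
\[
P_sg(x)=x\,\E_x\big[\e^{-A_s}g(R_s)/R_s\big],\qquad x>0,
\]
and it satisfies $P_sh=h$. The functions $h$, $g$ and $P_sg$ are always extended by $0$ on $(-\infty,0]$.

Put $Y_u(s)=X_u(s)-b$, which defines a BBM started from $-b$. We will see in Lemma~\ref{lem:barrier} that, for every $r>0$,
\begin{equation}\label{min}
\min_{u\in\cN(rt)}Y_u(rt)\xrightarrow[t\to\infty]{}\infty\quad\text{in probability.}
\end{equation}
We define
\[
\Phi_s(g)=\sum_{u\in\cN(s)}\e^{-Y_u(s)}g(Y_u(s)),\qquad M_t(r)=\Phi_{rt}(h),\qquad M_t(\infty)=\sqrt tZ_\infty .
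\]
A \emph{step function} is a function $f=\sum_{j=1}^n\xi_j\1_{[r_j,r_{j+1})}$ with $\xi_j\in\R$ and $0<r_1<\dots<r_{n+1}=\infty$. For such an $f$, we write $\int f\dd M_t=\sum_j\xi_j(M_t(r_{j+1})-M_t(r_j))$. The first proposition states that $\mathrm dM_t$ is asymptotically a stable noise.

\begin{prop}\label{prop:noise}
Let $f$ be a step function as above. If $t_0\to\infty$ and $t_0\le r_1t$, then
\[
\E\Big[\e^{i\int f\dd M_t}\,\Big|\,\sF_{t_0}\Big]\xrightarrow[t\to\infty]{}\exp\Big(-Z_\infty\int_0^\infty\psi(f(r))\frac{\dd r}{2r^{3/2}}\Big)\quad\text{in probability.}
\]
\end{prop}

The second one expresses every functional as an integral against this noise. Fix $a>0$ and an admissible $F$, and write
\begin{equation}\label{defg}
T=at,\qquad\varphi=\varphi_{a,F},\qquad g(y)=(y+b)F\Big(\frac{y+b}{\sqrt T}\Big)\1_{y>0}.
\end{equation}
By Lemma~\ref{lem:reg}, $c_t(a,F)\to\rho(F)$, the function $\varphi$ is continuous on $(0,a)$, and
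\begin{equation}\label{phibound}
|\varphi(r)|\le Cr^{3/4}(a-r)^{-\alpha/2},\qquad0<r<a .
\end{equation}
By continuity, there are step functions $f_n$ with compact support in $(0,a)$ such that $|f_n|\le|\varphi|$ and $f_n\to\varphi$ pointwise on $(0,a)$.

\begin{prop}\label{prop:lin}
Let $D_t(f)=\Phi_T(g)-c_t(a,F)M_t(a)-\int f\dd M_t$. For any such sequence $(f_n)$ and any $\ep>0$,
\[
\lim_{n\to\infty}\limsup_{t\to\infty}\P(|D_t(f_n)|>\ep)=0 .
\]
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:Z} and~\ref{thm:F}]
By \eqref{min}, $\sqrt tZ_T(F)=\Phi_T(g)$ with probability tending to $1$. Moreover, $M_t(\infty)-M_t(a)$ is tight by Proposition~\ref{prop:noise}. Therefore
\begin{equation}\label{reduction}
\sqrt t\,\big(Z_{at}(F)-c_t(a,F)Z_\infty\big)=\int\big(f_n-\rho(F)\1_{[a,\infty)}\big)\dd M_t+D_t(f_n)+o(1),
\end{equation}
where $o(1)$ tends to $0$ in probability. The integrand converges pointwise to $\varphi$ on $(0,\infty)$ and is dominated by $|\varphi|$. To obtain Theorem~\ref{thm:F}, take the linear combination of the identities \eqref{reduction} for the pairs $(a_j,F_j)$, apply both propositions, and let $t\to\infty$ and then $n\to\infty$. The integrals of $\psi$ converge by dominated convergence, thanks to \eqref{phibound} and the bound $|\psi(\xi)|\le C_\eta(|\xi|^{1-\eta}+|\xi|^{1+\eta})$, valid for every $\eta\in(0,1)$.

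If $F=1$, then $\varphi$ vanishes on $(0,a)$ and $f_n=0$. Hence $\sqrt t(c_t(a)Z_\infty-Z_{at})=M_t(\infty)-M_t(a)+o(1)$. Theorem~\ref{thm:Z} follows from Proposition~\ref{prop:noise} with $t_0=t$.
\end{proof}

\section{Preliminary results on BBM and the F-KPP equation}\label{sec:prelim}

\subsection{Density of particles above a barrier}

For $K\ge1$, consider the non-decreasing barrier $\ell(s)=\max(-K,\,b-K-2\log_+(t/s))$. Let $G_s$ be the event that $X_u(\sigma)>\ell(\sigma)$ for all $\sigma\le s$ and $u\in\cN(\sigma)$, and let $G_\infty=\bigcap_sG_s$. We will use that the transition density of Brownian motion killed at $0$ satisfies
\begin{equation}\label{kernel}
p_s(x,y)\le Cxy\,s^{-3/2}\e^{-(x-y)^2/2s}.
\end{equation}

\begin{lem}\label{lem:barrier}
We have $\P(G_\infty^c)\le CK\e^{-K}$. For $s\ge1$ and measurable $f\colon\R\to\R_+$,
\[
\E\Big[\1_{G_s}\sum_{u\in\cN(s)}\e^{-Y_u(s)}f(Y_u(s))\Big]\le C_K\frac{\sqrt t}{s^{3/2}}\Big(1+\log_+\frac ts\Big)\int_\R(1+y_+)\e^{-y_+^2/3s}f(y)\dd y .
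\]
Furthermore, \eqref{min} holds.
\end{lem}

\begin{proof}
By Doob's inequality for $W$, some particle goes below $x$ after time $s$ with conditional probability at most $\e^xW_s$ given $\sF_s$. In particular, the level $-K$ is reached with probability at most $\e^{-K}$. By \eqref{many}, the expectation of $W_s$ on the event that $-K$ has not been reached by time $s$ is at most $K/\sqrt s$. We apply these bounds with $s=2^{-j}t$ and $x=b-K-2(j-1)\log2$, for all $j\ge0$. This gives
\[
\P(G_\infty^c)\le\e^{-K}+4K\e^{-K}\sum_{j\ge0}2^{-3j/2}.
\]

On $G_s$, all trajectories stay above $-K$ on $[0,s/2]$ and above $\ell=\ell(s/2)\ge-K$ on $[s/2,s]$. By \eqref{kernel}, the density at $x>\ell$ of a Brownian motion restricted to such paths is at most
\begin{align*}
\int_\ell^\infty p_{s/2}(K,z+K)\,p_{s/2}(z-\ell,x-\ell)\dd z
&\le\frac{CK(x-\ell)}{s^3}\int_\R(z+K)^2\e^{-(z^2+(x-z)^2)/s}\dd z\\
&\le C_K\,(x-\ell)\,s^{-3/2}\e^{-x^2/3s},
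\end{align*}
because $z^2/2+(x-z)^2\ge x^2/3$. With $x=y+b$, we have $x-\ell\le y_++K+2\log_+(2t/s)$ and $x^2\ge y_+^2$. The second claim now follows from \eqref{many}. For $f(y)=\e^y\1_{y\le y_0}$, it shows that the expected number of particles with $Y_u(rt)\le y_0$ on $G_{rt}$ is $O(1/t)$. This proves \eqref{min}.
\end{proof}

\subsection{Linearization of the reaction term}

For complex $z$ with $|1-z|\le1$, set $N(z)=\lambda\E[(1-z)^L-1+Lz]$. We fix $\eta\in(0,1/4]$ such that $\alpha'\coloneqq(1+\eta)\alpha/2<1$, and we write $\chi(m)=m^{1-\eta}+m^{1+\eta}$ for $m\ge0$. Note that $m\le\chi(m)$ and $\chi(mm')\le\chi(m)\chi(m')$.

\begin{lem}\label{lem:N}
We have $\int_0^\infty yV(y)\dd y<\infty$. There is a function $\Theta$ on $[0,\infty)$ such that
\begin{equation}\label{Nbound}
\e^y\,|N(z)-V(y)z|\le\chi\big(|z|/q(y)\big)\,\Theta(y),\qquad y\ge0,\quad|1-z|\le1,
\end{equation}
and such that, for all $y,y'\ge0$,
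\begin{equation}\label{Theta}
\int_0^\infty(1+x)\Theta(x)\dd x<\infty,\qquad\Theta(y')\le\e^{3|y-y'|}\Theta(y),\qquad\Theta(y)\ge c\,\e^yq(y)^{1+\eta}.
\end{equation}
\end{lem}

\begin{proof}
Let $x=Lq(y)$ and $m=|z|/q(y)$, so that $L|z|=mx$. We have $|1-(1-z)^j|\le\min(2,j|z|)$ and $(1-z)^L-1+Lz=z\sum_{j<L}(1-(1-z)^j)$. Hence
\[
\big|(1-z)^L-1+Lz-Lz\min(1,x)\big|\le
\begin{cases}
2(mx)^{1-\eta}&\text{if }x>1,\\
2(mx)^{1+\eta}+mx^2&\text{if }x\le1.
\end{cases}
\]
For $V=V_L$, this proves \eqref{Nbound} with
\[
\Theta(y)=3\lambda\,\e^y\,\E\big[\min\big((Lq(y))^{1+\eta},(Lq(y))^{1-\eta}\big)\big].
\]
For $V=0$, it is enough to add $(1+y)V_L(y)$ to this function. The last two bounds in \eqref{Theta} hold because $\log q$ is $1$-Lipschitz and $q\le1$.

For $L\ge1$, let $y_L\le C(1+\log L)$ be the solution of $Lq(y_L)=1$. Since $(\log q)'\le-1/2$ on $[1,\infty)$, we have $|\log(Lq(y))|\ge(|y-y_L|-1)/2$. Therefore
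\[
\int_0^\infty(1+y)\Theta(y)\dd y\le C\,\E\Big[L\int_0^\infty(1+y)^2\e^{-\eta|y-y_L|/2}\dd y\Big]\le C\,\E[L(1+\log_+L)^2]<\infty
\]
when $V=V_L$. In the same way, $\int_0^\infty(1+y)^pV_L(y)\dd y\le C\,\E[L(1+\log_+L)^{p+1}]$ for $p=1,2$. This gives the first claim, and it controls the additional term when $V=0$.
\end{proof}

\subsection{Characteristic function over one time step}

We extend $\Theta$ by $\Theta(y)=\e^{2y}$ for $y<0$. For a measurable function $f\colon\R\to\R$ vanishing on $(-\infty,0]$, we set
\[
m[f](y)=\sup_{z>0}\e^{-|y-z|}\frac{|f(z)|}{1+z},\qquad y\ge0 .
\]

\begin{lem}\label{lem:step}
If $m[f]$ is finite, then, for all $\delta\in(0,1]$ and $y\in\R$,
\[
\Big|\E_y\Big[\exp\Big(i\sum_{u\in\cN(\delta)}\e^{-X_u(\delta)}f(X_u(\delta))\Big)\Big]-\exp\big(i\e^{-y}P_\delta f(y)\big)\Big|\le C\e^{-y}\chi\big(m[f](y_+)\big)\Theta(y),
\]
where $C$ does not depend on $f$.
\end{lem}

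\begin{proof}
Write $m=m[f]$, and note that $m(z)\le\e^{|y-z|}m(y)$. Let $1-U(s,y)$ be the expectation in the statement, with $s$ in place of $\delta$, and let $H(s,y)=\e^yU(s,y)$. By \eqref{many}, for $s\le1$,
\begin{equation}\label{apriori}
|H(s,y)|\le\E_y|f(B_s)|\le
\begin{cases}
C(1+y)m(y)&\text{if }y\ge0,\\
Cm(0)\e^{2y}&\text{if }y\le0,
\end{cases}
\end{equation}
where the second case uses $|f(z)|\le m(0)\e^{2z}$. This proves the lemma for $y\le0$, so let $y>0$.

Decomposing at the first branching time gives the integral form of the F-KPP equation $\partial_sU=\frac12U''+U'+\frac12U-N(U)$. By Girsanov's formula, it can be written as
\begin{equation}\label{mild}
H(s,y)=\E_y\Big[H(0,B_s)-\int_0^s\e^{B_\sigma}N(U(s-\sigma,B_\sigma))\dd\sigma\Big].
\end{equation}
Set $U_s=U(\delta-s,B_s)$. Then $\e^{B_s}U_s-\int_0^s\e^{B_\sigma}N(U_\sigma)\dd\sigma$ is a martingale on $[0,\delta]$. Let $\zeta$ be the minimum of $\delta$ and the hitting time of $0$ by $B$, and let $E_s=\exp(-\int_0^sV(B_\sigma)\dd\sigma)$ for $s\le\zeta$. Integration by parts and optional stopping give
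\[
H(\delta,y)=\E_y[E_\zeta H(\delta-\zeta,B_\zeta)]-\E_y\Big[\int_0^\zeta E_s\e^{B_s}\big(N(U_s)-V(B_s)U_s\big)\dd s\Big].
\]
Since $P_\delta f(y)=\E_y[E_\zeta f(B_\zeta)]$, we obtain
\begin{align*}
|H(\delta,y)+iP_\delta f(y)|\le{}&\E_y\big[|H(0,B_\delta)+if(B_\delta)|\1_{B_\delta>0}\big]+\P_y(\zeta<\delta)\sup_{s\le1}|H(s,0)|\\
&+\int_0^\delta\E_y\big[\e^{B_s}|N(U_s)-V(B_s)U_s|\1_{B_s>0}\big]\dd s .
\end{align*}
Using $|\e^{ix}-1-ix|\le2|x|^{1+\eta}$ and \eqref{Theta}, we have $|H(0,z)+if(z)|\le C\chi(m(z))\Theta(z)$ for $z>0$. By \eqref{apriori} and \eqref{Nbound}, the variable in the last expectation is at most $C\chi(m(B_s))\Theta(B_s)\1_{B_s>0}$. Moreover,
\[
\chi(m(z))\Theta(z)\le\e^{5|y-z|}\chi(m(y))\Theta(y),\qquad z\ge0,
\]
so the first and third terms are at most $C\chi(m(y))\Theta(y)$. The second one is at most $C\e^{-y^2/2}m(0)\le C\e^{-y}m(y)$, and therefore satisfies the same bound. Finally, $|\e^{-y}P_\delta f(y)|\le Cm(y)q(y)$. Hence replacing $1+i\e^{-y}P_\delta f(y)$ by the exponential produces an error of at most $C(m(y)q(y))^{1+\eta}\le C\e^{-y}\chi(m(y))\Theta(y)$.
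\end{proof}

\section{The stable noise: proof of Proposition \ref{prop:noise}}\label{sec:noise}

We claim that, for $r_1\le r<r'\le\infty$ and $\xi\in\R$,
\begin{equation}\label{increment}
\E\big[\e^{i\xi(M_t(r')-M_t(r))}\,\big|\,\sF_{rt}\big]\xrightarrow[t\to\infty]{}\exp\Big(-Z_\infty\psi(\xi)\Big(\frac1{\sqrt r}-\frac1{\sqrt{r'}}\Big)\Big)\quad\text{in probability.}
\end{equation}
Both sides have modulus at most $1$. Hence, whenever \eqref{increment} holds, it holds in $L^1$, and one may replace $Z_\infty$ by the $\sF_{t_0}$-measurable variable $\bar Z=(Z_{t_0})_+$.

For $r'=\infty$, we follow \cite[Section 2]{MP1}. By \eqref{decomp}, the left-hand side of \eqref{increment} is the product over $u\in\cN(rt)$ of $\E[\exp(i\xi\e^{-y}(Z_\infty-h(y)))]$, evaluated at $y=Y_u(rt)$. By Lemma~\ref{lem:char} and \eqref{min}, with probability tending to $1$ this product equals
\[
\exp\Big(-\big(\sqrt{\pi/2}\,\psi(\xi)+o(1)\big)\sqrt t\,W_{rt}\Big),
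\]
where $o(1)$ tends to $0$ in probability. We conclude by \eqref{SH}.

For $r'<\infty$, we condition first on $\sF_{r't}$ and use the case just proved. This gives
\[
\E\big[\e^{i\xi(M_t(\infty)-M_t(r))}\,\big|\,\sF_{rt}\big]=\e^{-\bar Z\psi(\xi)/\sqrt{r'}}\,\E\big[\e^{i\xi(M_t(r')-M_t(r))}\,\big|\,\sF_{rt}\big]+o(1)
\]
in $L^1$. The left-hand side tends to $\e^{-Z_\infty\psi(\xi)/\sqrt r}$, and the first factor on the right has a non-zero limit. Dividing by this factor proves \eqref{increment}.

The proposition follows by conditioning successively on $\sF_{r_nt},\dots,\sF_{r_1t}$ and applying \eqref{increment}, with $\bar Z$ in place of $Z_\infty$, at each step. \qed

\section{Reduction to the stable noise: proof of Proposition \ref{prop:lin}}\label{sec:lin}

Let $f$ be a step function with compact support in $(0,a)$, and let $\xi\in\R$ and $K\ge1$. We use the function
\begin{equation}\label{defw}
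w(\tau,x)=\frac1{k(x)}\E_x\big[\e^{-A_\tau}g(R_\tau)/R_\tau\big],\qquad\tau>0,\ x\ge0,
\end{equation}
which is studied in Lemma~\ref{lem:reg}. It satisfies $P_\tau g=h\,w(\tau,\cdot)$ and $c_t(a,F)=w(T,0)$.

\paragraph{Telescoping.}
Let $0=s_0<\dots<s_J=T$ be the subdivision formed by the integers in $[0,T]$, the jump times of $f(\cdot/t)$ and $T$. Set
\[
g_j=P_{T-s_{j+1}}g-\big(w(T,0)+f(s_j/t)\big)h,\qquad\Delta_j=\Phi_{s_{j+1}}(g_j)-\Phi_{s_j}(P_{s_{j+1}-s_j}g_j).
\]
The initial particle of $Y$ is at $-b<0$, so $\Phi_0$ vanishes on all these functions. Since $P_sh=h$, it follows that $D_t(f)=\sum_j\Delta_j$. On $G_\infty$, this sum equals $\sum_j\Delta_j\1_{G_{s_j}}$. Removing the terms of the latter sum one at a time, starting from the last, we get
\[
\big|\E[\e^{i\xi D_t(f)}]-1\big|\le2\P(G_\infty^c)+\sum_{j<J}\ep_j,\qquad\ep_j=\E\Big[\1_{G_{s_j}}\big|\E[\e^{i\xi\Delta_j}|\sF_{s_j}]-1\big|\Big].
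\]
We now combine the branching property, the inequality $|\prod x_u-\prod x'_u|\le\sum|x_u-x'_u|$ in the unit disc, and Lemmas~\ref{lem:step} and~\ref{lem:barrier}. With $m_j=m[g_j]$, this yields, for $j\ge1$,
\begin{equation}\label{epj}
\ep_j\le\frac{C_K\chi(|\xi|)}t\Big(\frac{s_j}t\Big)^{-3/2}\Big(1+\log_+\frac t{s_j}\Big)\int_\R\e^{-y_+^2/3s_j}\chi(m_j(y_+))\,(1+y_+)\Theta(y)\dd y .
\end{equation}
Here $C_K$ does not depend on $f$, and $(1+y_+)\Theta(y)\dd y$ is a finite measure. For the first step, Lemma~\ref{lem:step} gives $\ep_0\le C\chi(|\xi|m_0(0))/\sqrt t$.

\paragraph{Domination.}
Choose $r_0\in(0,a/2)$ such that $f=0$ on $(0,r_0]$. If $s_{j+1}\le r_0t$, then $g_j=h\cdot(w(T-s_{j+1},\cdot)-w(T,0))$ and we use Lemma~\ref{lem:reg}(ii). Otherwise, we use Lemma~\ref{lem:reg}(i). In both cases, for $y\ge0$,
\[
m_j(y)\le C_f\Big(\frac{s_{j+1}+y^2}t\Big)^{3/4}\Big(\frac t{1+T-s_{j+1}}\Big)^{\alpha/2}\e^{Cy/\sqrt t}.
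\]
In particular, $\ep_0\to0$. For $j\ge1$, we have $s_{j+1}\le2s_j$ and $s_j\le at$. Since $\frac34(1-\eta)\ge\frac9{16}$, we deduce that
\begin{equation}\label{domination}
\sup_{y\ge0}\e^{-y^2/3s_j}\chi(m_j(y))\le C_f\Big(\frac{s_j}t\Big)^{9/16}\Big(\frac t{1+T-s_{j+1}}\Big)^{\alpha'}.
\end{equation}
Hence $\max_{j\ge1}\ep_j=O(t^{-1/16}\log t+t^{\alpha'-1})$ tends to $0$. We may thus discard the boundedly many steps whose endpoints are not consecutive integers. The sum of the remaining bounds \eqref{epj} is an integral over $r\in(0,a)$, with $s_j=\lfloor rt\rfloor$. By \eqref{domination}, its integrand is bounded by a multiple of the integrable function $r^{-15/16}(1+|\log r|)(a-r)^{-\alpha'}$.

\paragraph{Passage to the limit.}
Let $r\in(0,a)$ be a continuity point of $f$, and let $s_j=\lfloor rt\rfloor$. Recall that $h(z)\le z$. By parts (ii) and (iii) of Lemma~\ref{lem:reg}, for each fixed $y\ge0$,
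\[
\limsup_{t\to\infty}m_j(y)\le\limsup_{t\to\infty}\,\sup_{z>0}\e^{-|y-z|}\big|w(T-s_{j+1},z)-w(T,0)-f(r)\big|\le|\varphi(r)-f(r)| .
\]
The reverse Fatou lemma, in the variables $(r,y)$, now gives
\[
\limsup_{t\to\infty}\big|\E[\e^{i\xi D_t(f)}]-1\big|\le CK\e^{-K}+C_K\chi(|\xi|)\int_0^a\chi(|\varphi(r)-f(r)|)\Big(1+\log_+\frac1r\Big)\frac{\dd r}{r^{3/2}} .
\]
For $f=f_n$, the last integral tends to $0$ by \eqref{phibound} and dominated convergence. We insert this bound in the inequality $\P(|D|>\ep)\le\frac\ep2\int_{-2/\ep}^{2/\ep}|1-\E[\e^{i\xi D}]|\dd\xi$, and let $n\to\infty$ and then $K\to\infty$. \qed

\section{The centering: proof of Theorems \ref{thm:opt} and \ref{thm:W}}\label{sec:cent}

For $y>0$, let $n_s(y)=\sqrt{2/\pi}\,y\,s^{-3/2}\e^{-y^2/2s}$ if $s>0$, and $n_s(y)=0$ if $s\le0$. Then $yn_s(y)$ is the density of $R_s$, and $s\mapsto n_s(y)/2$ is the density of the hitting time of $y$ by $B$. In particular,
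\begin{equation}\label{conv}
\int_0^tn_s(y)n_{t-s}(z)\dd s=2n_t(y+z).
\end{equation}
We also write $\Lambda_s(x)=\P(|B_s|\le x)$ and $\nu_t=\sqrt{2/(\pi t)}$, so that $\int_0^yn_t(x)\dd x=\nu_t(1-\e^{-y^2/2t})$. Finally, we set
\begin{equation}\label{defgamma}
\gamma(s,y)=\E[\e^{-A_s}\,|\,R_s=y]/k(0).
\end{equation}
This function is bounded, and by Lemma~\ref{lem:bridge} it tends to $1$ as $y\to\infty$ and $y/s\to0$.

\subsection{The logarithmic centering}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(i)]
We take $V=0$. It is enough to check that the corresponding $c_t(a,F)$ equals \eqref{logcent} up to $o(1/\sqrt t)$. With $\beta=b/\sqrt{at}$,
\[
c_t(a,F)=\int_\beta^\infty n_1(x-\beta)\,xF(x)\dd x=\rho(F)-\beta\int_0^\infty n_1'(x)\,xF(x)\dd x+O(\beta^{3-\alpha}).
\]
Indeed, Taylor's formula gives an error $O(\beta^2)$ on $(\beta,\infty)$, and the interval $(0,\beta)$ contributes at most $C\beta\int_0^\beta x^{1-\alpha}\dd x$. Since $\alpha<2$, the error is $o(1/\sqrt t)$.

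By \eqref{conv}, $n_1(x+\delta)-n_1(x)=\frac12\int_0^\infty(n_{1-r}(x)-n_1(x))n_r(\delta)\dd r$. Dividing by $\delta$ and letting $\delta\downarrow0$, we find
\[
n_1'(x)=\frac1{\sqrt{2\pi}}\int_0^\infty\big(n_{1-r}(x)-n_1(x)\big)\frac{\dd r}{r^{3/2}} .
\]
Splitting at $r=1/2$ shows that the integral of the absolute value is at most $C\e^{-x^2/4}$. Fubini's theorem therefore gives
\begin{equation}\label{identity}
\int_0^\infty n_1'(x)\,xF(x)\dd x=\frac1{\sqrt{2\pi}}\int_0^\infty\varphi_{1,F}(r)\frac{\dd r}{r^{3/2}}=\sqrt{\frac a{2\pi}}\int_0^\infty\varphi_{a,F}(r)\frac{\dd r}{r^{3/2}},
\end{equation}
which concludes the proof.
\end{proof}

\subsection{The additive martingale}

In the rest of this section, $V=V_L$. Define
\[
\sigma(t)=\frac{\E[\e^{-A_t}/R_t]}{k(0)},\qquad\Omega(t)=\int_0^\infty2yV(y)\big(1-\e^{-y^2/2t}\big)\dd y .
\]

\begin{lem}\label{lem:sigma}
For large $t$, we have $\frac12\nu_t\Omega(t)-Ct^{-3/2}\le\sigma(t)-\nu_t\le C\nu_t\Omega(t)$.
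\end{lem}

\begin{proof}
Let $Q(\tau,y)=\Lambda_\tau(h(y))$. We have $2\partial_\tau\Lambda_\tau=\Lambda_\tau''=-n_\tau$ and $\Lambda_\tau(x)-x\Lambda_\tau'(x)=\int_0^xzn_\tau(z)\dd z$. Together with \eqref{eqh}, this gives
\[
-\partial_\tau Q+\tfrac12Q''-VQ=\tfrac12(1-h'(y)^2)\,n_\tau(h(y))-V(y)\int_0^{h(y)}zn_\tau(z)\dd z .
\]
We apply It\^o's formula to $\e^{-A_s}Q(t-s,R_s)/R_s$, which is bounded on compact subintervals of $[0,t)$. Its expectation tends to $k(0)\nu_t$ as $s\downarrow0$. It tends to $k(0)\sigma(t)$ as $s\uparrow t$, because $Q\le1$ and $\E[R_s^{-2}]=1/s$. Hence $\sigma(t)-\nu_t=\int_0^\infty(I_1-I_2)(y)\dd y$, where
\begin{gather*}
I_1(y)=\tfrac12(1-h'(y)^2)\,\Gamma(y,h(y)),\qquad I_2(y)=V(y)\int_0^{h(y)}z\,\Gamma(y,z)\dd z,\\
\Gamma(y,z)=\int_0^t\gamma(s,y)\,n_s(y)\,n_{t-s}(z)\dd s .
\end{gather*}
The integrability needed here follows from the bounds below. We compare $I_1$ and $I_2$ with
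\[
I_1^0(y)=4n_t(2y)\int_y^\infty zV(z)\dd z,\qquad I_2^0(y)=2V(y)\int_0^yzn_t(y+z)\dd z .
\]
For $z\le y$, we have $n_t(y+z)\le2n_t(y)$. By \eqref{eqh} and \eqref{conv}, these four non-negative functions are thus bounded by a constant times
\[
I(y)=n_t(y)\Big(\int_y^\infty zV(z)\dd z+y^2V(y)\Big).
\]
Fubini's theorem and the inequality $x\e^{-x}\le1-\e^{-x}$ give $\int_0^\infty I\le C\nu_t\Omega(t)$. This proves the upper bound.

For the lower bound, note that $\int_0^\infty I_1^0=\int_0^\infty2yV(y)\int_0^{2y}n_t(x)\dd x\dd y$ and that $I_2^0(y)\le2yV(y)\int_y^{2y}n_t(x)\dd x$. Therefore
\begin{equation}\label{gap}
\int_0^\infty(I_1^0-I_2^0)(y)\dd y\ge\nu_t\Omega(t).
\end{equation}
Fix $K\ge2$. We claim that $\Gamma(y,z)=(2+o(1))n_t(y+z)$ as $y\to\infty$, uniformly in $t$ and $z$ such that $z\le y\le K\sqrt t$. Indeed, $\gamma(s,y)$ is close to $1$ for $s\ge K'y$ if $K'$ and $y$ are large, whereas, for fixed $K'$,
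\[
\int_0^{K'y}n_s(y)n_{t-s}(z)\dd s\le C\e^{-y/2K'}y\,t^{-3/2}=o(n_t(y+z)).
\]
Moreover, $h(y)\sim y$ and $1-h'(y)^2\sim4\int_y^\infty zV(z)\dd z$. So, for any $\ep>0$, there is $y_0$ such that $|I_1-I_1^0|+|I_2-I_2^0|\le\ep I$ on $[y_0,K\sqrt t]$. Outside this interval, we use
\[
\int_0^{y_0}I\le C_{y_0}t^{-3/2},\qquad\int_{K\sqrt t}^\infty I\le\nu_t(1+K^2)\e^{-K^2/2}\int_{\sqrt t}^\infty zV(z)\dd z\le C\e^{-K^2/4}\nu_t\Omega(t).
\]
Taking $K$ large and $\ep$ small, the lower bound follows from \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Let $F(x)=1/x$. By \eqref{identity}, $\int_0^\infty\varphi_{1,F}(r)r^{-3/2}\dd r=0$. The terms $\xi\log|\xi|$ and $\mu\xi$ therefore disappear from the exponent in Theorem~\ref{thm:F}, and the limit is of the announced form $Z_\infty\mathcal C$. Since $c_t(1,F)=\sqrt t\,\sigma(t)$, we can write
\[
\sqrt t\,\big(\sqrt tW_t-\sqrt{2/\pi}\,Z_\infty\big)=\sqrt t\,\big(Z_t(F)-c_t(1,F)Z_\infty\big)+d_tZ_\infty,\qquad d_t=t(\sigma(t)-\nu_t).
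\]
The first term on the right converges in law to $Z_\infty\mathcal C$, jointly with $Z_\infty$. As $\P(Z_\infty(\mathcal C+d)>0)$ is strictly increasing in $d$, considering subsequences shows that the left-hand side converges to $Z_\infty\mathcal C$ if and only if $d_t\to0$. By Lemma~\ref{lem:sigma}, this is equivalent to $\sqrt t\,\Omega(t)\to0$. Since $V$ is non-increasing,
\[
c\,t\,V(\sqrt t)\le\Omega(t)\le\frac1t\int_0^{\sqrt t}y^3V(y)\dd y+2\int_{\sqrt t}^\infty yV(y)\dd y,
\]
so the condition is in turn equivalent to $V(y)=o(y^{-3})$. This is \eqref{weak3}, because
\[
\lambda\E[L\1_{L>\e^y}]\le V(y)\le\lambda\E[L\1_{L>\e^{y/2}}]+C(1+y)\e^{-y/2}.\qedhere
\]
\end{proof}

\subsection{The derivative martingale}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(ii)]
By monotone convergence, $\sqrt t\,\omega(t)$ tends to $\frac{2\lambda}3\sqrt{2/\pi}\,\E[L\log_+^3L]=\infty$. By Theorem~\ref{thm:Z}, it is then enough to show that $c_t(1)-1-b\nu_t\sim\omega(t)$. Since $k(0)=\E[\e^{-A_t}k(R_t)]$,
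\[
c_t(1)-1=b\,\sigma(t)+\E\big[\gamma(t,R_t)(1-k(R_t))\big].
\]
By \eqref{eqk}, the ratio $(1-k(x\sqrt t))/(1-k(\sqrt t))$ lies between $1\wedge\frac1x$ and $1\vee\frac1x$. By Lemma~\ref{lem:bridge} and dominated convergence, the last expectation is therefore equivalent to
\[
\omega_0(t)\coloneqq\E[1-k(R_t)]=\int_0^\infty2z\Lambda_t(z)V(z)k(z)\dd z,
\]
where we used \eqref{eqk} and $\E[1\wedge(z/R_t)]=\Lambda_t(z)$. We have $\Omega(t)\le C\omega_0(t)$, so Lemma~\ref{lem:sigma} gives $b(\sigma(t)-\nu_t)=o(\omega_0(t))+o(1/\sqrt t)$.

It remains to prove that $\omega_0(t)\sim\omega(t)$. With $\theta(z)=z\Lambda_t(z)$,
\[
\omega_0(t)=2\lambda\E\Big[L\int_0^\infty k(z)\min(1,Lq(z))\theta(z)\dd z\Big],\qquad\omega(t)=2\lambda\E\Big[L\int_0^{\log_+L}\theta(z)\dd z\Big].
\]
The function $\theta$ is increasing and $\theta(z)/z^2$ is decreasing. For large $l=\log L$, we have $Lq\ge1$ on $[0,l]$ and, uniformly in $t$,
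\[
\int_0^l\theta\ge\frac{l\,\theta(l)}3,\qquad\int_0^l(1-k)\theta=o(l\,\theta(l)),\qquad\int_l^\infty\min(1,Lq)\,\theta\le C\theta(l)\log l .
\]
So the two inner integrals are equivalent as $L\to\infty$, uniformly in $t$. Bounded values of $L$ contribute $O(1/\sqrt t)=o(\omega(t))$ to both expectations, and the result follows.
\end{proof}

\appendix

\section{Estimates for the Bessel process with a potential}\label{app:bessel}

\begin{lem}\label{lem:bridge}
The function $\gamma(s,y)$ of \eqref{defgamma} tends to $1$ as $y\to\infty$ and $y/s\to0$.
\end{lem}

\begin{proof}
Given $R_s=y$, the process $R$ is the norm of $\mathbf B_r+\frac rs(y\mathbf e-\mathbf B_s)$, where $\mathbf B$ is a Brownian motion in $\R^3$ and $\mathbf e$ is a unit vector. For fixed $K$, this bridge converges to $\mathbf B$ uniformly on $[0,K]$, so $\E[\e^{-A_K}|R_s=y]\to\E[\e^{-A_K}]$.

At time $r$, the bridge is Gaussian with mean $(r/s)y\mathbf e$ and variance between $v/2$ and $v$, where $v=r\wedge(s-r)$. Comparing densities gives $\E[V(R_r)|R_s=y]\le3\,\E_{ry/s}[V(R_v)]$. Since $V$ is non-increasing and $R$ is stochastically increasing in its starting point, we may replace $ry/s$ by $0$ if $r\le s/2$, and by $y/2$ otherwise. Hence
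\[
\E[A_s-A_K\,|\,R_s=y]\le3\,\E[A_\infty-A_K]+3\,\E_{y/2}[A_\infty],
\]
which is small when $K$ and $y$ are large.
\end{proof}

\begin{lem}\label{lem:reg}
With the notation \eqref{defg} and \eqref{defw}, the following holds for large $t$ and all $x\ge0$.
\begin{enumerate}
\item[(i)] We have $|w(\tau,x)|\le C(t/\tau)^{\alpha/2}\e^{Cx/\sqrt t}$ for $\tau\in(0,T]$, and
\[
|P_\tau g(x)|\le C(1+x)\Big(\frac t{1+\tau}\Big)^{\alpha/2}\e^{Cx/\sqrt t},\qquad\tau\in[0,T].
\]
\item[(ii)] For $\ep>0$ and $\tau,\tau'\in[\ep t,T]$,
\[
|w(\tau,x)-w(\tau',0)|\le C_\ep\Big(\frac{|\tau-\tau'|+x^2}t\Big)^{3/4}\e^{Cx/\sqrt t}.
\]
\item[(iii)] For $r\in[0,a)$, we have $w(T-rt,0)\to\E[F(R_{1-r/a})]$ as $t\to\infty$.
\end{enumerate}
In particular, $c_t(a,F)\to\rho(F)$, the function $\varphi$ is continuous on $(0,a)$, and \eqref{phibound} holds.
\end{lem}

\begin{proof}
(i) Since $\alpha\ge1$ and $b\ge1$, we have $|g(y)|\le Ct^{\alpha/2}\min(1,y^{1-\alpha})\e^{Cy/\sqrt t}$. By H\"older's inequality,
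\begin{equation}\label{holder}
|w(\tau,x)|\le Ct^{\alpha/2}\,\E_x\big[R_\tau^{-3\alpha/2}\big]^{2/3}\,\E_x\big[\e^{3CR_\tau/\sqrt t}\big]^{1/3}.
\end{equation}
The first expectation is largest for $x=0$, where it equals $C\tau^{-3\alpha/4}$ because $3\alpha/2<3$. This proves the first bound, and the second one for $\tau\ge1$. For $\tau\le1$, use $|P_\tau g(x)|\le\E_x|g(B_\tau)|$.

(ii) Let $\delta=(|\tau-\tau'|+x^2)/t$. By (i), we may assume that $0<\delta\le1/2$, and then $x\le\sqrt t$. Put $K=(\log(1/\delta))^{2/3}$, and write $g=g_1+g_2$ with $g_1=g\1_{(0,K\sqrt t]}$. Write $w=w_1+w_2$ accordingly. Adding the indicator of $\{R_\tau>K\sqrt t\}$ in the last expectation of \eqref{holder} gives
\[
|w_2(\tau,x)|+|w_2(\tau',0)|\le C_\ep\e^{-cK^2}\le C_\ep\delta .
\]

The function $g_1$ is bounded with compact support, and $\|g_1\|_*\coloneqq\int y|g_1(y)|\dd y\le Ct^{3/2}\e^{CK}$. On $L^2(0,\infty)$, we have $P_\tau=\e^{-\tau\mathcal H}$, where $\mathcal H=-\frac12\partial^2+V$, with Dirichlet condition at $0$, is self-adjoint and non-negative. The spectral theorem gives $\|\mathcal HP_\tau\|_{2\to2}\le1/\tau$. The kernel of $P_\tau$ is at most $p_\tau$, and $\|p_\tau(x,\cdot)\|_2=p_{2\tau}(x,x)^{1/2}\le Cx\tau^{-3/4}$ by \eqref{kernel}. Hence $|P_\tau f(x)|\le Cx\tau^{-3/4}\|f\|_2$ for $f\in L^2$, and $\|P_\tau g_1\|_2\le C\tau^{-3/4}\|g_1\|_*$. With $v=P_\tau g_1$, it follows that
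\begin{equation}\label{timeder}
|\partial_\tau v(x)|=|P_{\tau/3}(\mathcal HP_{\tau/3})P_{\tau/3}g_1(x)|\le Cx\,\tau^{-5/2}\|g_1\|_* .
\end{equation}
By \eqref{eqh}, $(v'h-vh')'=2h\,\partial_\tau v$, and $v'h-vh'$ vanishes at $0$. So $w_1=v/h$ satisfies $\partial_xw_1=2h(x)^{-2}\int_0^xh\,\partial_\tau v$. Together with \eqref{timeder}, this gives, for $x>0$,
\[
|\partial_\tau w_1|\le C\tau^{-5/2}\|g_1\|_*,\qquad|\partial_xw_1|\le Cx\,\tau^{-5/2}\|g_1\|_* .
\]
Moreover, $w_1(\tau,\cdot)$ is continuous at $0$, by the strong Feller property of $R$ and the boundedness of $V$. We conclude that $|w_1(\tau,x)-w_1(\tau',0)|\le C_\ep\delta\e^{CK}\le C_\ep\delta^{3/4}$.

(iii) With $\beta=b/\sqrt T$, a change of variables gives
\[
w(T-rt,0)=\int_\beta^\infty n_{1-r/a}(x-\beta)\,\gamma(T-rt,x\sqrt T-b)\,xF(x)\dd x .
\]
The claim follows from Lemma~\ref{lem:bridge} and dominated convergence. The last assertions of the lemma are obtained by letting $t\to\infty$ in (i) and (ii), with $x=0$.
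\end{proof}

\section{Expansion of the characteristic function of \texorpdfstring{$Z_\infty$}{the limit}}\label{app:char}

\begin{lem}\label{lem:char}
There is a constant $\mu\in\R$, depending on the law of $L$ and on the choice of $V$, such that, for every $\xi\in\R$,
\[
\E\big[\exp\big(i\xi\e^{-y}(Z_\infty-h(y))\big)\big]=\exp\Big(-\e^{-y}\big(\sqrt{\pi/2}\,\psi(\xi)+o(1)\big)\Big)\quad\text{as }y\to\infty .
\]
\end{lem}

\begin{proof}
Let $U(y)=1-\E[\exp(-\e^{-y}Z_\infty)]$ and
\[
H(y)=\e^yU(y)=\int_0^\infty\exp(-x\e^{-y})\,\P(Z_\infty>x)\dd x .
\]
By \eqref{decomp}, the smooth increasing function $H$ is a stationary solution of \eqref{mild}. Therefore $H''=2\e^yN(U)\ge0$.

We first recover the tail estimate of \cite{Ma}. By convexity, $H'$ has a limit $p\in(0,\infty]$, and $H(y)/y\to p$. We have $\prod_u(1-U(X_u(s)))=\E[\e^{-Z_\infty}|\sF_s]\to\e^{-Z_\infty}$ and $\min_uX_u(s)\to\infty$ a.s. Hence $\sum_u\e^{-X_u(s)}H(X_u(s))\to Z_\infty$ a.s. Comparing with $Z_s\to Z_\infty$ on the event of survival shows that $p=1$. In other words, $\int_0^\infty\e^{-\theta x}x\P(Z_\infty>x)\dd x\sim1/\theta$ as $\theta\downarrow0$. Karamata's Tauberian theorem gives $\int_0^xz\P(Z_\infty>z)\dd z\sim x$, and the monotonicity of the tail then yields $\P(Z_\infty>x)\sim1/x$.

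Next, $U/q$ is bounded on $[0,\infty)$, so $|H''-2VH|\le C\Theta$ by \eqref{Nbound}. The derivative of $Hh'-H'h$ equals $-h(H''-2VH)$, which is integrable by \eqref{Theta}. Thus $Hh'-H'h$ has a finite limit, which we take as $\mu$. Then $(H/h)'(y)=-(\mu+o(1))/y^2$. Since $H/h\to1$, integrating from $y$ to $\infty$ gives
\begin{equation}\label{mu}
H(y)-h(y)\xrightarrow[y\to\infty]{}\mu .
\end{equation}

Finally, let $\xi\ne0$ and $\kappa_y(z)=\e^y\P(Z_\infty>z\e^y)$, so that $H(y)=\int_0^\infty\e^{-z}\kappa_y(z)\dd z$. Integration by parts gives, with an improper integral,
\[
\E\big[\exp(i\xi\e^{-y}Z_\infty)\big]=1+i\xi\e^{-y}\Big(H(y)+\int_0^\infty(\e^{i\xi z}-\e^{-z})\kappa_y(z)\dd z\Big).
\]
The function $\kappa_y$ is non-increasing, is bounded by $C/z$, and tends to $1/z$ as $y\to\infty$. The second mean value theorem gives $|\int_K^\infty\e^{i\xi z}\kappa_y(z)\dd z|\le C/(K|\xi|)$, uniformly in $y$. The integral in the last display therefore converges to
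\[
\int_0^\infty(\e^{i\xi z}-\e^{-z})\frac{\dd z}z=-\log|\xi|+i\frac\pi2\,\mathrm{sign}(\xi).
\]
We conclude by using \eqref{mu} and taking logarithms, which adds an error $O(y^2\e^{-2y})=o(\e^{-y})$.
\end{proof}

\end{document}
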